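\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\gal}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Alt}{\mathsf{A}}
\newcommand{\Sym}{\mathsf{S}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\Z}{\operatorname{Z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theo}{Theorem}
\renewcommand{\thetheo}{\Alph{theo}}
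\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Galois descent and the integral representation ring of a finite group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Swan, the Grothendieck ring $G_0(\ZZ G)$ of a finite group $G$ is a square-zero extension of its rational representation ring. We prove that this ring extension does not always split. The obstruction is a Steinitz class attached to a rational-valued character of Schur index two. We then show that no such class prevents a rational-valued character from being written over $\ZZ[e^{2\pi i/n}]$, where $n$ is the exponent of $G$. As an application, we solve the integrality problem of Burnside and Schur for the alternating groups and all their covering groups, with lattices that are stable under automorphisms.
\end{abstract}

\maketitle

\section{Introduction}

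A representation of a finite group over a number field has many integral forms, and it is a classical theme to ask how well these can be chosen. One may want the choice to respect tensor products, or one may want the chosen lattice to be free. Both questions turn on ideal classes that the character does not record.

Let $G$ be a finite group, and let $G_0(\ZZ G)$ and $G_0(\QQ G)$ be the Grothendieck rings of finitely generated modules. In \cite{Sw63}, Swan shows that extension of scalars $G_0(\ZZ G)\to G_0(\QQ G)$ is a surjection whose kernel has square zero. The additive structure of $G_0(\ZZ G)$ is described by Heller--Reiner \cite{HR65}. The problem of describing the multiplication goes back to \cite{Sw63}. It was pursued for particular classes of groups by Obayashi \cite{Ob66}, Stancl \cite{St67}, Uchida \cite{Uc67} and Santa-Pietro \cite{SP72}; see also the survey \cite{Re70}.

The first question about a square-zero extension is whether it splits. Here this asks whether one can attach to each rational representation a virtual integral form, compatibly with sums and tensor products. If so, then the multiplication in $G_0(\ZZ G)$ is determined by the action of the characters on the kernel. As far as we know, this question has remained open for general $G$. Our main result answers it in the negative.

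\begin{theo}\label{thm:A}
There is a finite metabelian group $G$ for which $G_0(\ZZ G)\to G_0(\QQ G)$ has no section that is a ring homomorphism. One may take $G=Q_8\times(C_{395}\rtimes C_4)$, with the action described in Section \ref{sec:proofA}.
\end{theo}

The proof has two steps. Serre \cite{Se08} found imaginary quadratic fields over which the faithful irreducible representation of $Q_8$ can be written, but has no free lattice. We show that a stronger failure of freeness obstructs splitting over such a field. (Failure of freeness alone does not suffice for our argument; see Example \ref{ex:35}.) We then use a metacyclic direct factor and Galois descent to transfer the obstruction to the base ring $\ZZ$. The obstruction is $2$-primary, and we do not know whether the extension always splits after inverting $2$.

The second half of the paper shows that this failure of freeness disappears over cyclotomic fields. Write $\QQ_n=\QQ(\zeta_n)$ with $\zeta_n=e^{2\pi i/n}$. By Brauer's theorem, every complex representation of a group of exponent $n$ can be written over $\QQ_n$. A problem going back to Burnside and Schur asks whether it can be written over $\ZZ[\zeta_n]$. Cliff--Ritter--Weiss \cite{CRW92} prove this for solvable groups, and Knapp--Schmid \cite{KS97} reduce the general case to quasisimple groups. Related results can be found in \cite{CN96, Ri01}. We prove the following for arbitrary finite groups.

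\begin{theo}\label{thm:B}
Let $G$ be a finite group of exponent $n$ and let $\chi\in\Irr(G)$. Assume that the restriction of $\chi$ to some normal subgroup is irreducible and rational-valued. Then $\chi$ is afforded by a matrix representation over $\ZZ[\zeta_n]$. In particular, this holds whenever $\chi$ is rational-valued.
\end{theo}

The method also applies when the Galois action on a character can be undone by an outer automorphism. This settles the case of alternating groups, including the spin characters, whose fields of values have arbitrarily large class numbers.

\begin{theo}\label{thm:C}
Let $G$ be a finite group of exponent $n$ with a quasisimple normal subgroup $N$ such that $N/\Z(N)$ is an alternating group. If $\chi\in\Irr(G)$ restricts irreducibly to $N$, then $\chi$ is afforded by a matrix representation over $\ZZ[\zeta_n]$.
\end{theo}

We stress that we do not solve the Burnside--Schur problem in general: the sporadic groups and the groups of Lie type are not treated here.

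Section \ref{sec:prelim} collects background on lattices. In Section \ref{sec:quat} we study the quaternion group over imaginary quadratic fields, and in Section \ref{sec:proofA} we deduce Theorem \ref{thm:A}. Theorem \ref{thm:B} is proved in Section \ref{sec:semilinear} and Theorem \ref{thm:C} in Section \ref{sec:alt}.

\section{Preliminaries}\label{sec:prelim}

We follow \cite{Is76} for characters and Schur indices, and \cite{CR87} for Grothendieck groups. The ring of integers of a number field $F$ is $\cO_F$.

\subsection{Grothendieck rings}

Let $R$ be a Dedekind domain whose field of fractions $F$ is a number field. An \emph{$RG$-lattice} is an $RG$-module that is finitely generated and projective over $R$. We write $\det Y$ for the top exterior power of a lattice $Y$. Its class in $\Pic(R)$, a group that we write additively, is the \emph{Steinitz class} of $Y$. It vanishes if and only if $Y$ is free over $R$.

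The group $G_0(RG)$ is also the Grothendieck group of $RG$-lattices with respect to short exact sequences, and $\otimes_R$ makes it a commutative ring. We identify $G_0(FG)$ with the ring of virtual characters afforded over $F$.

\begin{theorem}[Swan \cite{Sw63}]\label{thm:swan}
Extension of scalars is a surjective ring homomorphism $G_0(RG)\to G_0(FG)$, and its kernel $J(RG)$ satisfies $J(RG)^2=0$.
\end{theorem}

\subsection{Integral linear groups}

Let $V$ be a finite-dimensional vector space over a number field $K$. We call a finite subgroup of $\GL(V)$ \emph{integral} if it stabilizes a free $\cO_K$-lattice spanning $V$.

\begin{lemma}\label{lem:compare}
Let $\Gamma,\Gamma_0\leq\GL(V)$ be finite groups with a common absolutely irreducible normal subgroup $N$. Assume that every automorphism of $N$ induced by $\Gamma$ is induced by $\Gamma_0$. If $\Gamma_0$ is integral, then so is $\Gamma$.
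\end{lemma}

\begin{proof}
By Schur's lemma, each $\gamma\in\Gamma$ has the form $c\gamma_0$ with $\gamma_0\in\Gamma_0$ and $c\in K^\times$. Taking determinants shows that $c$ is a root of unity. Hence $\Gamma$ stabilizes every $\Gamma_0$-stable lattice.
\end{proof}

\begin{lemma}\label{lem:pid}
Let $\psi\in\Irr(H)$ have values in a field $\QQ_e$ of class number one. Assume that $H$ has an abelian subgroup $X$ of exponent dividing $e$ such that the multiplicities of the constituents of $\psi_X$ have greatest common divisor $1$. Then $\psi$ is afforded by a matrix representation over $\ZZ[\zeta_e]$.
\end{lemma}

\begin{proof}
For $\lambda\in\Irr(X)$, the character $\lambda^H$ is afforded over $\QQ_e$. So the Schur index of $\psi$ over $\QQ_e$ divides $\langle\psi_X,\lambda\rangle$ for all $\lambda$, and therefore equals $1$. All lattices over $\ZZ[\zeta_e]$ are free.
\end{proof}

\section{Lattices for the quaternion group}\label{sec:quat}

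Let $\HH=(-1,-1)_\QQ$ be the rational quaternion algebra and let $Q=\{\pm1,\pm i,\pm j,\pm k\}\cong Q_8$. We denote the linear characters of $Q$ by $1,\alpha,\beta,\alpha\beta$ and the faithful irreducible character by $\omega$. Then
\begin{equation}\label{eq:omega}
\alpha^2=\beta^2=1,\qquad \omega^2=(1+\alpha)(1+\beta).
\end{equation}
We also write $\alpha$ and $\beta$ for the classes of the free lattices of rank one affording these characters.

\subsection{A Steinitz class}

The following computation is essentially that of Serre \cite{Se08}. We include a proof in the form that we need.

\begin{lemma}\label{lem:steinitz}
Let $p\equiv5$ and $q\equiv7\pmod 8$ be primes, $D=pq$ and $E=\QQ(\sqrt{-D})$. Then $\Pic(\cO_E[1/2])=\Pic(\cO_E)$, and $\omega$ is afforded by an $\cO_E[1/2]Q$-lattice whose Steinitz class does not lie in $2\Pic(\cO_E)$.
\end{lemma}

\begin{proof}
As $-D\equiv5\pmod8$, the prime $2$ is inert in $E$, which gives the first claim. Moreover $D$ is a sum of three squares of integers. So there is $\delta\in\ZZ i+\ZZ j+\ZZ k$ with $\delta^2=-D$, and we identify $E$ with $\QQ(\delta)\subseteq\HH$.

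Put $R_0=\cO_E[1/2]=\ZZ[1/2][\delta]$, and let $L_0$ be the $\ZZ[1/2]$-span of $Q$ in $\HH$. With $Q$ acting on the left and $R_0$ on the right, $L_0$ is a lattice affording $\omega$. Since the elements of $L_0$ are integral over $\ZZ[1/2]$, we have $L_0\cap E=R_0$.

Consider the bilinear form $\operatorname{Re}(x\bar y)$ on $\HH$. The orthogonal complement of $E$ is $\varepsilon E$, where $\varepsilon\delta=-\delta\varepsilon$ and $\varepsilon^2=-m$ for a positive rational number $m$. The orthogonal projection onto $\varepsilon E$ is right $E$-linear. It gives an exact sequence
\[
0\to R_0\to L_0\to\varepsilon\fa R_0\to0
\]
for some fractional ideal $\fa$ of $\cO_E$. Thus the Steinitz class of $L_0$ is the class of $\fa$. Up to powers of $2$, the Gram determinants of the three terms over $\ZZ[1/2]$ are $D$, $1$ and $D(m\Nm\fa)^2$. The middle one is the product of the outer two, so $mD\Nm\fa$ is a power of $2$.

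Now $\HH=(-D,-m)_\QQ$ is ramified at $2$, and $2$ is inert in $E$. Hence $m$ has odd $2$-adic valuation, whereas $\Nm\fa$ has even $2$-adic valuation. It follows that $\Nm\fa\equiv2mD$ modulo squares. Since $\HH$ is split at $p$, the Hilbert symbol at $p$ satisfies
\[
(\Nm\fa,-D)_p=(-2,-D)_p\,(-m,-D)_p\,(D,-D)_p=\Big(\frac{-2}{p}\Big)=-1.
\]
The map $\mathfrak b\mapsto(\Nm\mathfrak b,-D)_p$ is trivial on principal ideals, so it defines a homomorphism $\Pic(\cO_E)\to\{\pm1\}$. The claim follows.
\end{proof}

\subsection{An obstruction to lifting}

Let $R$ be a Dedekind domain as in Section \ref{sec:prelim}, with $1/2\in R$. Assume that $\omega$ is afforded by an $RQ$-lattice $L$, and let $\kappa\in\Pic(R)$ be its Steinitz class. We set $\rho=(1+\alpha)(1+\beta)\in G_0(RQ)$.

\begin{lemma}\label{lem:square}
In $G_0(RQ)$ we have $[L]^2=\rho\,[\det L]$, where $Q$ acts trivially on $\det L$.
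\end{lemma}

\begin{proof}
The trace form is $R$-valued on $\End_R(L)$. Since $2$ is a unit, it is unimodular on the full sublattice spanned by the images of $1,i,j,k$. So these images form a basis of $\End_R(L)$. Under conjugation they afford the four linear characters of $Q$, whence $[L\otimes L^*]=\rho$. As $L$ has rank two, we have $L\cong L^*\otimes\det L$. Finally, $\omega$ has trivial determinant.
\end{proof}

We now show that the relations \eqref{eq:omega} need not lift. It will be important to allow an auxiliary ring of coefficients.

\begin{proposition}\label{prop:obstruction}
Let $\Lambda$ be a commutative ring that has a $\ZZ$-basis containing $1$. Put $\cA=\Lambda\otimes_\ZZ G_0(RQ)$ and $\cJ=\Lambda\otimes_\ZZ J(RQ)$. Assume that there are $a,b,w\in\cA$, congruent modulo $\cJ$ to $\alpha,\beta,[L]$ respectively, such that
\[
a^2=b^2=1\qquad\text{and}\qquad w^2=(1+a)(1+b).
\]
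Then $2\kappa\in4\Pic(R)$.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:swan} we have $\cJ^2=0$. Write $a=\alpha+x$ with $x\in\cJ$. Then $1=a^2=1+2\alpha x$, so $2x=0$. Hence $2a=2\alpha$, and likewise $2b=2\beta$. This gives
\[
2w^2=2(1+a)(1+b)=2\rho.
\]
Next write $w=[L]+y$ with $y\in\cJ$. Then $2w^2=2[L]^2+4[L]y$, so Lemma \ref{lem:square} yields
\begin{equation}\label{eq:four}
2\rho\,[\det L]-2\rho\in4\cA.
\end{equation}

As $|Q|$ is a unit in $R$, taking $Q$-fixed points is exact. So there is an additive map $\epsilon\colon G_0(RQ)\to\Pic(R)$ that sends a lattice $Y$ to the Steinitz class of $Y^Q$. It satisfies $\epsilon(\rho)=0$ and $\epsilon(\rho\,[\det L])=\kappa$. Choose an additive map $\ell\colon\Lambda\to\ZZ$ with $\ell(1)=1$. Applying $\ell\otimes\epsilon$ to \eqref{eq:four} gives the result.
\end{proof}

The next example shows that the conclusion cannot be improved to $\kappa\in2\Pic(R)$.

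\begin{example}\label{ex:35}
Let $E=\QQ(\sqrt{-35})$, which has class number $2$, and let $R=\cO_E[1/2]$. Take $L$ as in Lemma \ref{lem:steinitz}, so that $\kappa\neq0$. The element $z=[\det L]-1$ lies in $J(RQ)$ and satisfies $2z=0$. Put
\[
a=\alpha+(1+\alpha)z,\qquad b=\beta,\qquad w=[L].
\]
Then $a^2=b^2=1$ and $(1+a)(1+b)=\rho+\rho z=w^2$. The action of suitable elements of $Q$ gives isomorphisms $L\otimes\alpha\cong L\cong L\otimes\beta$, so we also have $wa=wb=w$. These are defining relations for the character ring of $Q$. Hence $G_0(RQ)\to G_0(EQ)$ does split here.
\end{example}

\section{Proof of Theorem \ref{thm:A}}\label{sec:proofA}

\subsection{The groups}

Let $p$, $q$, $D$ and $E$ be as in Lemma \ref{lem:steinitz}, and write $\zeta=\zeta_D$. Then $E\subseteq\QQ_D$. Let $A$ be the Sylow $2$-subgroup of $\Gal(\QQ_D/E)$. The Sylow $2$-subgroup of $(\ZZ/p\ZZ)^\times\times(\ZZ/q\ZZ)^\times$ is $C_4\times C_2$, and $A$ is the kernel in it of the product of the two Legendre symbols. Hence $A$ is cyclic of order $4$. Its fixed field $F$ has odd degree over $E$.

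Let $\langle c\rangle$ be cyclic of order $D$. We let $\sigma\in A$ act on it by $\sigma c\sigma^{-1}=c^r$, where $\sigma(\zeta)=\zeta^r$, and we define
\[
M=\langle c\rangle\rtimes A,\qquad G(p,q)=Q\times M.
\]
For the rest of this section we write $G=G(p,q)$, and we inflate characters of $Q$ and $M$ to $G$.

The group $M$ acts $E$-linearly on $\QQ_D$, with $c$ acting as multiplication by $\zeta$. Let $\Theta$ be the character of $\QQ_D$ as a $\QQ M$-module. By Lemma \ref{lem:steinitz}, there is an $EQ$-module $W$ affording $\omega$. Since $\omega$ is rational-valued, $W\otimes_E\QQ_D$ has character $\omega\Theta$ when viewed as a $\QQ G$-module. Thus
\begin{equation}\label{eq:rational}
\alpha,\ \beta,\ \Theta,\ \omega\Theta\in G_0(\QQ G),
\end{equation}
although $\omega$ itself is not afforded over $\QQ$.

\subsection{Descending the eigenspaces}

Put $R=\cO_F[1/2D]$ and $R'=\ZZ[\zeta,1/2D]$. Then $R'$ is unramified over $R$, so it is a Galois extension of rings with group $A$. By Galois descent, taking $A$-fixed points is an exact equivalence from $R'$-modules with a semilinear action of $A$ to $R$-modules. Its inverse is $R'\otimes_R-$. It respects tensor products and takes lattices to lattices.

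Let $\Lambda=\ZZ[\zeta]$, and let $\cA$ and $\cJ$ be as in Proposition \ref{prop:obstruction}. Then $\cA/\cJ=\Lambda\otimes G_0(FQ)$, which we view as a ring of class functions on $Q$.

\begin{lemma}\label{lem:tau}
There is a ring homomorphism $\tau\colon G_0(\ZZ G)\to\cA$ with the following property: if $x\in G_0(\ZZ G)$ has character $\psi$, then the image of $\tau(x)$ in $\cA/\cJ$ is the function $g\mapsto\psi(gc)$ on $Q$.
\end{lemma}

\begin{proof}
Let $Y$ be a $\ZZ G$-lattice and put $Y'=Y\otimes_\ZZ R'$. Since $R'$ contains $\zeta$ and $1/D$, we have
\[
Y'=\bigoplus_{l\in\ZZ/D\ZZ}Y'_l,
\]
where $c$ acts on $Y'_l$ as $\zeta^l$. Let $A$ act semilinearly on $Y'$ by $\sigma(y\otimes r)=\sigma y\otimes\sigma(r)$. This action commutes with that of $Q$. It also preserves each $Y'_l$. Indeed, if $\sigma^{-1}(\zeta)=\zeta^t$ and $v\in Y'_l$, then
\[
c\,\sigma(v)=\sigma(c^tv)=\sigma(\zeta^{lt}v)=\zeta^l\sigma(v).
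\]
Hence $Y_l:=(Y'_l)^A$ is an $RQ$-lattice with $R'\otimes_RY_l\cong Y'_l$. The functors $Y\mapsto Y_l$ are exact, and for a second $\ZZ G$-lattice $X$ we have
\[
(X\otimes_\ZZ Y)_l\cong\bigoplus_{h\in\ZZ/D\ZZ}X_h\otimes_RY_{l-h}.
\]
Therefore $\tau([Y])=\sum_l\zeta^l\otimes[Y_l]$ defines a ring homomorphism. The trace of $gc$ on $Y'_l$ is $\zeta^l$ times the trace of $g$ on $Y_l$, which gives the stated property.
\end{proof}

\subsection{The extension does not split}

We can now prove a more precise form of Theorem \ref{thm:A}.

\begin{theorem}\label{thm:nonsplit}
Let $p\equiv5$ and $q\equiv7\pmod8$ be primes such that the class number of $\QQ(\sqrt{-pq})$ is divisible by $8$, and let $G=G(p,q)$. Then $G_0(\ZZ G)\to G_0(\QQ G)$ has no section that is a ring homomorphism.
\end{theorem}

\begin{proof}
Let $L_0$ be the lattice from Lemma \ref{lem:steinitz}, with Steinitz class $\kappa_0\in\Pic(\cO_E)$. Let $L$ be its extension of scalars to $R$, with Steinitz class $\kappa$. We first claim that
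\begin{equation}\label{eq:kappa}
2\kappa\notin4\Pic(R).
\end{equation}

Exactly two primes ramify in $E$. By genus theory, the Sylow $2$-subgroup of $\Pic(\cO_E)$ is therefore cyclic, and by assumption it has order at least $8$. So there is a surjection $\varphi\colon\Pic(\cO_E)\to\ZZ/4\ZZ$, and it vanishes on the element of order $2$. The primes of $E$ above $p$ and $q$ have classes of order at most $2$, and the prime above $2$ is principal. Hence $\varphi$ factors through $\Pic(\cO_E[1/2D])$. By Lemma \ref{lem:steinitz}, $\varphi(\kappa_0)$ generates $\ZZ/4\ZZ$.

Composing $\varphi$ with the norm from $F$ to $E$ gives a homomorphism $\Pic(R)\to\ZZ/4\ZZ$ that sends $\kappa$ to $[F:E]\varphi(\kappa_0)$. This is again a generator, as $[F:E]$ is odd, and \eqref{eq:kappa} follows.

Now suppose that $s\colon G_0(\QQ G)\to G_0(\ZZ G)$ is a ring homomorphism and a section. In view of \eqref{eq:rational}, we may define
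\[
a=\tau s(\alpha),\qquad b=\tau s(\beta),\qquad u=\tau s(\Theta),\qquad x=\tau s(\omega\Theta).
\]
By \eqref{eq:omega}, the identity $(\omega\Theta)^2=(1+\alpha)(1+\beta)\Theta^2$ holds in $G_0(\QQ G)$. Hence
\[
a^2=b^2=1,\qquad x^2=(1+a)(1+b)u^2.
\]
The value $\Theta(c)$ is the sum of the primitive $D$th roots of unity, which is $1$ because $D=pq$. By Lemma \ref{lem:tau}, the elements $a,b,u,x$ are thus congruent modulo $\cJ$ to $\alpha,\beta,1,[L]$ respectively. Since $\cJ^2=0$, the element $u$ is a unit. So $a$, $b$ and $w=xu^{-1}$ satisfy the hypotheses of Proposition \ref{prop:obstruction}. This contradicts \eqref{eq:kappa}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $p=5$ and $q=79$. The reduced positive definite binary quadratic forms of discriminant $-395$ are
\[
(1,1,99),\quad(3,\pm1,33),\quad(9,\pm1,11),\quad(5,5,21),\quad(7,\pm5,15).
\]
So $\QQ(\sqrt{-395})$ has class number $8$, and Theorem \ref{thm:nonsplit} applies to $G(5,79)=Q_8\times(C_{395}\rtimes C_4)$. This group has cyclic derived subgroup.
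\end{proof}

\section{Semilinear symmetries and rational-valued characters}\label{sec:semilinear}

From now on we let $K=\QQ_n$, $\cO=\ZZ[\zeta_n]$ and $\gal=\Gal(K/\QQ)$.

\subsection{A criterion for integrality}

Let $V$ be a $K$-vector space of dimension $d$. By a \emph{signed descent datum} on $V$ we mean a family $(u_\sigma)_{\sigma\in\gal}$ of bijections of $V$ such that $u_\sigma$ is $\sigma$-semilinear and
\[
u_\sigma u_{\sigma'}=f(\sigma,\sigma')u_{\sigma\sigma'},\qquad\text{where } f(\sigma,\sigma')\in\{\pm1\}\text{ and }f(\sigma,\sigma')^d=1.
\]

\begin{lemma}\label{lem:descent}
A finite subgroup $\Gamma\leq\GL(V)$ that is normalized by all members of a signed descent datum is integral.
\end{lemma}

\begin{proof}
The union of the sets $\pm\Gamma u_\sigma$ is a finite group of semilinear maps. By summing the translates of any full $\cO$-lattice, we obtain a lattice $Y$ stable under this group.

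Since $f^d=1$, the maps $\bigwedge^du_\sigma$ define a semilinear action of $\gal$ on the line $\bigwedge^dV$. By Hilbert's Theorem 90, this action fixes a nonzero vector $v$. Write $\det Y=\fa v$. Then the fractional ideal $\fa$ is $\gal$-stable.

It follows that $\fa$ is a product of integral powers of the ideals $\prod_{\mathfrak r\mid r}\mathfrak r$, for rational primes $r$. Each of these is principal: it is generated by $r$ if $r\nmid n$, and otherwise by $1-\zeta_{r^e}$, where $r^e$ is the $r$-part of $n$. So $\fa$ is principal and $Y$ is free.
\end{proof}

\subsection{Rational-valued characters}

Our descent data come from the following observation.

\begin{proposition}\label{prop:datum}
Let $V$ be an absolutely irreducible $KH$-module whose character $\psi$ is rational-valued. Assume that one of the following holds:
\begin{enumerate}
\item $\psi$ is afforded over $\QQ$;
\item $n$ is divisible by $4$ and by every prime divisor of $|H|$.
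\end{enumerate}
Then $V$ has a signed descent datum commuting with $H$. In case $(1)$ we may take $f=1$.
\end{proposition}

\begin{proof}
Case (1) is clear. So by the Brauer--Speiser theorem, we may assume that $\psi$ has Schur index $2$ over $\QQ$ and that (2) holds. In particular, $d=\psi(1)$ is even.

As $\psi$ is rational-valued, for each $\sigma\in\gal$ there is a $\sigma$-semilinear bijection $u_\sigma$ of $V$ commuting with $H$. It is unique up to a scalar. These maps define a $2$-cocycle $f$ with values in $K^\times$, and $\End_{\QQ H}(V)=\bigoplus_\sigma Ku_\sigma$ is the corresponding crossed product. Under the identification $H^2(\gal,K^\times)=\operatorname{Br}(K/\QQ)$, the class of $f$ is therefore that of the quaternion algebra $\Delta$ attached to $\psi$. The finite primes that ramify in $\Delta$ divide $|H|$.

For an odd prime $r$, let $\Delta_r$ be the cyclic algebra $(\QQ_r/\QQ,\sigma_r,-1)$, where $\QQ_r$ is the $r$th cyclotomic field and $\sigma_r$ generates its Galois group. Define $\Delta_2$ in the same way using $\QQ_4$. Then $\Delta_r$ is ramified at infinity and split at all primes other than $r$. So its invariant at $r$ is $1/2$. Comparing local invariants, we see that the Brauer class of $\Delta$ is the sum of those of the $\Delta_r$, taken over the primes $r$ that ramify in $\Delta$.

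By (2), the cyclotomic fields involved lie in $K$. Hence each summand is represented by a cocycle of $\gal$ with values in $\{\pm1\}$. After rescaling the $u_\sigma$, the cocycle $f$ therefore takes values in $\{\pm1\}$. Finally $f^d=1$, since $d$ is even.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Brauer's theorem, $\chi$ is afforded by a $KG$-module $V$. Let $N\lhd G$ be such that $\chi_N$ is irreducible and rational-valued. If $\chi_N$ is not afforded over $\QQ$, then it has Schur index $2$. In that case the Sylow $2$-subgroups of $N$ are not elementary abelian, by \cite[Thm.~10.9]{Is76}, and so $4\mid n$. Thus Proposition \ref{prop:datum} provides a signed descent datum $(u_\sigma)$ commuting with $N$.

Let $\Gamma\leq\GL(V)$ be the finite group generated by the image of $G$ and the roots of unity in $K$. For $\gamma\in\Gamma$, the linear maps $\gamma$ and $u_\sigma\gamma u_\sigma^{-1}$ induce the same automorphism of the image of $N$. So they differ by a scalar. As both have finite order, this scalar is a root of unity. Hence each $u_\sigma$ normalizes $\Gamma$, and Lemma \ref{lem:descent} applies.
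\end{proof}

\section{Alternating groups and their covers}\label{sec:alt}

In this section $G$, $n$, $N$ and $\chi$ are as in Theorem \ref{thm:C}, with $N/\Z(N)\cong\Alt_m$ and $m\geq5$. Put $\theta=\chi_N$, and let $V$ be a $KG$-module affording $\chi$. By Theorem \ref{thm:B}, we may assume that $\theta$ is not rational-valued. We replace $G$ and $N$ by their images in $\GL(V)$, keeping the same $n$. Then $\theta$ is faithful, and we must show that $G$ is integral.

\subsection{The general case}

Here a transposition compensates for the Galois action on $\theta$.

\begin{lemma}\label{lem:generic}
If $m\neq6$ and $|\Z(N)|\leq2$, then $G$ is integral.
\end{lemma}

\begin{proof}
Let $H=\Sym_m$ if $\Z(N)=1$, and otherwise let $H$ be a double cover of $\Sym_m$ containing $N$. Let $t\in H$ map to a transposition, so that $t^2\in\Z(N)$. Every automorphism of $N$ is induced by $H$.

All characters of $H$ take rational values on $N$. For spin characters, this follows from Schur's description of their values; see \cite[Ch.~8]{HH92}. Since $\theta$ is not rational-valued, it does not extend to $H$, and so $\theta^t\neq\theta$. Thus $G$ induces only inner automorphisms on $N$. By Lemma \ref{lem:compare}, it suffices to show that $N$ is integral.

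The induced character $\psi=\theta^H$ is irreducible. It vanishes outside $N$, so it is rational-valued. It is afforded by the $KH$-module $V\oplus tV$. If $\Z(N)=1$, then $\psi$ is afforded over $\QQ$. Otherwise $N$ has elements of order $4$, and condition (2) of Proposition \ref{prop:datum} holds. In both cases we obtain a signed descent datum $(u_\sigma)$ on $V\oplus tV$ commuting with $H$, with $f=1$ in the first case.

The only irreducible $KN$-submodules of $V\oplus tV$ are $V$ and $tV$, so each $u_\sigma$ permutes them. Put $u'_\sigma=u_\sigma$ if $u_\sigma V=V$, and $u'_\sigma=tu_\sigma$ otherwise. Then the $u'_\sigma$ preserve $V$ and normalize $N$. Since $t^2$ acts as $\pm1$, they satisfy $u'_\sigma u'_{\sigma'}=\pm u'_{\sigma\sigma'}$.

If $\Z(N)=1$, then all these signs are positive. If $|\Z(N)|=2$, then $\dim V$ is even, because the perfect group $N$ contains $-1$. So $(u'_\sigma)$ is a signed descent datum on $V$, and Lemma \ref{lem:descent} completes the proof.
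\end{proof}

\subsection{The exceptional cases}

It remains to deal with the exceptional automorphisms of $\Alt_6$ and the exceptional covers of $\Alt_6$ and $\Alt_7$. We use their character tables from \cite{ATLAS}. We also use that $\QQ_{12}$, $\QQ_{15}$, $\QQ_{21}$ and $\QQ_{24}$ have class number one; see \cite[Thm.~11.1]{Wa97}.

\begin{lemma}\label{lem:A6}
If $m=6$ and $|\Z(N)|\leq2$, then $G$ is integral.
\end{lemma}

\begin{proof}
View $\theta$ as a character of $\SL_2(9)$. As it is not rational-valued, it has degree $8$ or $10$, and its stabilizer in $\operatorname{Aut}(N)$ is $\PGL_2(9)$.

If $\theta(1)=10$, then $\theta$ extends to a character of $\GL_2(9)$ induced from a linear character of a Borel subgroup. Over $\mathbb C$, each element of $G$ is a scalar multiple of the image of an element of $\GL_2(9)$. So $G$ permutes the same ten lines, and $\chi$ is induced from a linear character of a subgroup of $G$. Such a character is afforded by monomial matrices over $\cO$.

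If $\theta(1)=8$, then $\theta$ extends to a character of $\GU_2(9)$. Up to sign, this is a Deligne--Lusztig character for the torus $C_{10}\times C_{10}$, so its values lie in $\QQ_5$. Its restriction to a Sylow $3$-subgroup is the sum of the eight nontrivial linear characters. By Lemma \ref{lem:pid}, it is afforded by matrices over $\ZZ[\zeta_{15}]\subseteq\cO$. Since $\GU_2(9)$ induces $\PGL_2(9)$ on $N$, Lemma \ref{lem:compare} applies.
\end{proof}

\begin{lemma}\label{lem:triple}
If $3$ divides $|\Z(N)|$, then $G$ is integral.
\end{lemma}

\begin{proof}
We have $m\in\{6,7\}$, and $G$ centralizes $\Z(N)$. The following table lists all degrees of faithful irreducible characters of $N$. In each case $\theta$ has values in $\QQ_e$, and we choose a cyclic subgroup $X\leq N$ of the indicated order.
\[
\begin{array}{c|c|c|c}
N&\theta(1)&e&|X|\\\hline
3.\Alt_6&3&15&5\\
3.\Alt_6&6,\,9,\,15&12&4\\
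6.\Alt_6&6&24&8\\
6.\Alt_6&12&15&5\\
3.\Alt_7&6,\,21&15&5\\
3.\Alt_7&15,\,24&21&7\\
6.\Alt_7&6&24&8\\
6.\Alt_7&24&21&7\\
6.\Alt_7&36&15&5
\end{array}
\]
In every row, $e$ divides the exponent of $N$, and two linear characters of $X$ have multiplicities in $\theta_X$ that differ by one. So $N$ is integral by Lemma \ref{lem:pid}. If $G$ induces only inner automorphisms on $N$, then we are done by Lemma \ref{lem:compare}.

Outer automorphisms centralizing $\Z(N)$ exist only for $m=6$, where they correspond to $\Alt_6.2_3\cong M_{10}$. They interchange the two classes of elements of order $5$. They also interchange the two classes of elements of order $8$ in $2.\Alt_6$. Hence they fix $\theta$ only in the second row of the table.

So assume that we are in the second row and that $G$ induces $M_{10}$ on $N$. The elements of $M_{10}\setminus\Alt_6$ have orders $4$ and $8$. Thus $24\mid n$, and $\theta$ extends to a character of $3.M_{10}$ with values in $\QQ_{24}$. By Lemma \ref{lem:pid}, applied with the same subgroup $X$, this extension is afforded by matrices over $\ZZ[\zeta_{24}]$. We conclude by Lemma \ref{lem:compare}.
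\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The Schur multiplier of $\Alt_m$ has order $6$ for $m\in\{6,7\}$, and order $2$ for all other $m\geq5$. So Theorem \ref{thm:B} and Lemmas \ref{lem:generic}, \ref{lem:A6} and \ref{lem:triple} cover all cases.
\end{proof}

\end{document}
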